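\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^{d-1}}
\newcommand{\action}{\mathcal{A}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Poh}{\mathcal{P}}
\newcommand{\Seh}{\mathcal{S}}
\newcommand{\setin}{\mathrm{In}}
\newcommand{\setout}{\mathrm{Out}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\sc A Short Proof of the Phase Transition Theorem\\
           for Entire Parabolic Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barutello, Terracini and Verzini proved that a homogeneous anisotropic Kepler
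potential has an entire parabolic minimizer between two minimal central
configurations exactly when it lies on the interface between the potentials
whose fixed-endpoints minimizers collide and those whose minimizers do not. We
deduce this theorem, in every dimension, from one elementary estimate on the
geodesics of the Jacobi metric. The argument needs neither an obstacle problem
nor the asymptotic theory of parabolic motions, and it applies to degenerate
minima as well. We also recover the description of the interface as the graph
of a continuous critical exponent.
\end{abstract}

%======================================
\section{Introduction}\label{sec:intro}
%======================================

This note is about Newton's equation
\begin{equation}\label{eq:newton}
\ddot x(t)=\nabla V(x(t)),\qquad x\in\RR^d\setminus\{0\},\quad d\geq2,
\end{equation}
for a positive potential of the form $V(x)=|x|^{-\alpha}V(x/|x|)$, with
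$0<\alpha<2$. A solution defined for all times is called \emph{parabolic} when
\begin{equation}\label{eq:energy}
\tfrac12|\dot x(t)|^2=V(x(t)).
\end{equation}
Such a solution comes from infinity and returns there. It is exceptional for
its two asymptotic directions to be prescribed non-degenerate minima of
$V|_{\sphere}$: in McGehee's coordinates \cite{McG} this requires a connection
between two saddles, as in Devaney's study of the planar problem \cite{Dev}.
Barutello, Terracini and Verzini \cite{BTV} determined which potentials have a
connection of this kind that also minimizes the action. Our purpose is to give
a short proof of their theorem.

We keep the setting of \cite{BTV}. Two distinct points $\xi^-,\xi^+\in\sphere$
and a number $V_{\min}>0$ are given once and for all. The action of a path
$x\in H^1((a,b);\RR^d)$, which may pass through the origin, is
\[
\action([a,b];x):=\int_a^b\Big(\tfrac12|\dot x|^2+V(x)\Big)\,\dd t\in(0,+\infty].
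\]

\begin{definition}\label{def:morse}
A \emph{parabolic Morse minimizer} is a path
$x\in H^1_{\mathrm{loc}}(\RR;\RR^d)$ such that
\begin{itemize}
\item $\min_{\RR}|x|>0$;
\item $|x(t)|\to+\infty$ and $x(t)/|x(t)|\to\xi^\pm$ as $t\to\pm\infty$;
\item whenever $a<b$, no $H^1$ path from $x(a)$ to $x(b)$, of any duration, has
action smaller than $\action([a,b];x)$.
\end{itemize}
\end{definition}

Let $\Seh$ be the set of functions $V\in\cont^2(\sphere)$ which satisfy
\begin{itemize}
\item[(H1)] $V(s)\geq V(\xi^\pm)=V_{\min}$ for every $s\in\sphere$;
\item[(H2)] $V(s)-V_{\min}\geq\mu|s-\xi^\pm|^2$ near $\xi^\pm$, for some $\mu>0$.
\end{itemize}
We give $\Seh$ the $\cont^2$ topology and put $\Poh:=\Seh\times(0,2)$. A pair
$(V,\alpha)\in\Poh$ stands for the extension of $V$ which is homogeneous of
degree $-\alpha$. Its Bolza level is
\[
c(V,\alpha):=\inf\big\{\action([a,b];x):\ a<b,\ x\in H^1(a,b),\
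x(a)=\xi^-,\ x(b)=\xi^+\big\}.
\]
One competitor falls radially from $\xi^-$ to the origin and then rises radially
to $\xi^+$. At zero energy its action is $4\sqrt{2V_{\min}}/(2-\alpha)$, and
$\Poh$ splits according to whether or not it is optimal:
\[
\setin:=\Big\{c(V,\alpha)=\frac{4\sqrt{2V_{\min}}}{2-\alpha}\Big\},\qquad
\setout:=\Big\{c(V,\alpha)<\frac{4\sqrt{2V_{\min}}}{2-\alpha}\Big\}.
\]
The interface between these two phases is
\[
\Pi:=\partial\,\setin\cap\partial\,\setout,
\]
the boundaries being taken in $\Poh$. We prove the following two statements,
which are Lemma~1.3 and Theorem~1.4 of \cite{BTV}. The second is the main
theorem of that paper.

\begin{proposition}\label{prop:graph}
$\Pi$ is the graph of a continuous function $\bar\alpha:\Sigma\to(0,2)$, defined
on a nonempty open subset $\Sigma$ of $\Seh$.
\end{proposition}

\begin{theorem}\label{thm:main}
A potential $(V,\alpha)\in\Poh$ has a parabolic Morse minimizer if and only if
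it belongs to $\Pi$.
\end{theorem}

\begin{remark}
Our arguments never use the non-degeneracy condition {\rm(H2)}. Both statements
remain true, with the same proofs, if it is deleted from the definition of
$\Seh$.
\end{remark}

The proof in \cite{BTV}, which is the only one we know of in arbitrary
dimension, goes through an obstacle problem in which $\min|x|$ is prescribed.
The constrained minimizers are classified by their jumps in position and
velocity at the obstacle. These jumps are shown to depend only on the potential,
by means of level estimates, the asymptotic theory of zero-energy solutions, and
a maximum principle which relies on (H2). They are then related to $\setin$ and
$\setout$ through a renormalized level, whose dependence on $\alpha$ is
estimated. For $d=2$ the same authors obtained finer results with the help of a
phase plane analysis \cite{BTVplanar}. In the Newtonian $N$-body problem there
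are parabolic minimizers on a half-line, with no non-degeneracy assumption
\cite{MV}, but there are no entire ones \cite{dLM}; see \cite{AM} for a recent
extension of the latter fact.

We bypass the obstacle problem altogether, and so we do not reprove the results
of \cite{BTV} about it. All the steps just listed are replaced by
Lemma~\ref{lem:key}, which rests on the following observation. Let
$\rho=|x|^{1-\alpha/2}$, and let $\tau$ be the suitably normalized Jacobi
arclength, counted from the pericenter. Along any zero-energy solution the ratio
$\tau/\rho$ is nondecreasing, and it cannot exceed $1$ if the solution is
heading for a global minimum of $V|_{\sphere}$. This gives an explicit bound on
the angular motion. The bound shows both that limits of Bolza minimizers keep
their asymptotic directions, and that the tails of an entire solution can be
straightened at a vanishing cost.

Several ingredients are borrowed. The conical form of the Jacobi metric is the
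one used by Montgomery \cite{Mont}. The ratio $\tau/\rho$ is, up to a constant,
McGehee's Lyapunov function \cite{McG,Dev}. This identification is an integrated
Lagrange--Jacobi identity, which appears in \cite[Lemma~4.3]{BTV} together with
the energy bound on the radial velocity. From \cite[Theorem~6.9]{BTV} we keep
two ideas: rescaling the minimizers of nearby potentials in $\setout$, and
entering $\setout$ by increasing $\alpha$. Shrinking an entire minimizer onto a
collision path is the idea of da Luz and Maderna \cite{dLM}. A uniform bound on
the angular tails is also how Yu \cite{Yu} identifies limit directions at
positive energy.

In Section~\ref{sec:bolza} we restate the problem in terms of the Jacobi metric.
Section~\ref{sec:estimate} contains the estimate, and Section~\ref{sec:parabolic}
the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:graph}. The
appendix verifies the form of Maupertuis' principle that we need. We take for
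granted only the Arzel\`a--Ascoli theorem, the lower semicontinuity of length,
the fact that shortest paths are geodesics, and the basic theory of the Cauchy
problem.

\subsubsection*{Notations}
Given $(V,\alpha)\in\Poh$, we set
\[
\beta:=\frac{2-\alpha}{2}\in(0,1),\qquad
\kappa:=\frac{\sqrt{2V_{\min}}}{\beta},\qquad
U(s):=\sqrt{\frac{V(s)}{V_{\min}}}\quad(s\in\sphere).
\]
We write $\dist$ for the angular distance on $\sphere$. As $U$ is of class
$\cont^2$ and takes its minimum value $1$ at $\xi^\pm$, Taylor's formula gives a
constant $C$ such that
\begin{equation}\label{eq:taylor}
1\leq U(s)\leq 1+C\dist(s,\xi^\pm)^2\qquad\text{for every }s\in\sphere.
\end{equation}

%======================================
\section{The Jacobi Metric and Bolza Minimizers}\label{sec:bolza}
%======================================

With a point $x=rs$, where $r>0$ and $s\in\sphere$, we associate the point
$y=\rho s$, where $\rho=r^\beta$. Since $\dot\rho=\beta r^{-\alpha/2}\dot r$,
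along a collisionless path we have
\begin{equation}\label{eq:amgm}
\tfrac12|\dot x|^2+V(x)\ \geq\ \sqrt{2V(x)}\,|\dot x|
\ =\ \kappa\,U(s)\sqrt{\dot\rho^2+\beta^2\rho^2|\dot s|^2},
\end{equation}
with equality exactly when \eqref{eq:energy} holds. We therefore work in the
variable $y\in\RR^d\setminus\{0\}$, with the $\cont^2$ Riemannian metric
\[
g:=U^2(s)\big(\dd\rho^2+\beta^2\rho^2|\dd s|^2\big).
\]
Let $L$ be its length and $D$ its distance. The following properties can be read
off the formula for $g$.
\begin{itemize}
\item[(P1)] The dilation $y\mapsto\lambda y$, $\lambda>0$, multiplies lengths by
$\lambda$. Hence $D(\lambda p,\lambda q)=\lambda D(p,q)$.
\item[(P2)] The length of a path is at least the total variation of $\rho$, with
equality along the two rays $\tau\mapsto\tau\xi^\pm$, $\tau>0$. In particular
these rays are unit speed geodesics.
\item[(P3)] Any two points of the sphere $\{\rho=\ve\}$ are joined by an arc of
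length at most $\pi\beta\ve\max U$.
\item[(P4)] If $(V_n,\alpha_n)\to(V,\alpha)$, then
$(1-\ve_n)g\leq g_n\leq(1+\ve_n)g$ everywhere, with $\ve_n\to0$. Hence $D(p,q)$
is jointly continuous in $p$, $q$ and the potential.
\item[(P5)] If $V$ is fixed and $\alpha$ increases, the norm of a radial vector
is unchanged, and that of any other vector strictly decreases.
\end{itemize}

By a \emph{line} we mean a unit speed geodesic
$y=\rho s:\RR\to\RR^d\setminus\{0\}$ such that $D(y(a),y(b))=b-a$ for all $a<b$,
and such that $\rho(\tau)\to+\infty$ and $s(\tau)\to\xi^\pm$ as
$\tau\to\pm\infty$. By Maupertuis' principle (Lemma~\ref{lem:maup}), parabolic
Morse minimizers and lines are the same curves, and
$c(V,\alpha)=\kappa D(\xi^-,\xi^+)$. Thus
\[
\setin=\{D(\xi^-,\xi^+)=2\},\qquad\setout=\{D(\xi^-,\xi^+)<2\}.
\]

\begin{lemma}\label{lem:bolza}
The set $\setout$ is open, $\setin$ is its complement, and
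$\Pi=\setin\cap\overline{\setout}$. For a potential in $\setout$, the points
$\xi^-$ and $\xi^+$ are joined by a minimizing geodesic.
\end{lemma}

\begin{proof}
Following the two rays down to $\{\rho=\ve\}$, joining them by (P3) and letting
$\ve\to0$, we see that $D(\xi^-,\xi^+)\leq2$ always. With (P4), this gives the
first assertion. By (P2), the paths from $\xi^-$ to $\xi^+$ of length at most
$\ell<2$ stay in the compact annulus $\{|\rho-1|\leq\ell/2\}$. For a potential
in $\setout$, a minimizing sequence of constant speed paths therefore has a
uniformly convergent subsequence, whose limit is a shortest path.
\end{proof}

%======================================
\section{An Estimate along Geodesics}\label{sec:estimate}
%======================================

From now on geodesics are parameterized by arclength $\tau$, and a prime denotes
$\dd/\dd\tau$, so that
\begin{equation}\label{eq:unit}
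U^2(s)\big(\rho'^2+\beta^2\rho^2|s'|^2\big)=1.
\end{equation}
We call a geodesic \emph{normalized} if $\rho(0)=1$ and $\rho'(0)=0$. By (P1),
any geodesic along which $\rho'$ vanishes somewhere can be normalized by a shift
of $\tau$ and a rescaling $y\mapsto\lambda y(\cdot/\lambda)$. We put
\[
\vt(\tau):=\dist(s(\tau),\xi^\pm)\qquad\text{for }\pm\tau>0.
\]
No minimality is assumed in the next lemma.

\begin{lemma}\label{lem:key}
A normalized geodesic extends to the whole of $\RR$, and it satisfies
\begin{equation}\label{eq:radial}
1\leq\rho(\tau)\leq1+|\tau|.
\end{equation}
Suppose moreover that $s(\tau)\to\xi^+$ as $\tau\to b$, for some
$0<b\leq+\infty$. Then, for $0<\tau<b$,
\begin{equation}\label{eq:key}
\rho(\tau)\geq\tau\qquad\text{and}\qquad
\tau\,\vt^2(\tau)\leq\int_\tau^b\rho^2|s'|^2\leq\frac{2}{\beta^2},
\end{equation}
and if $b$ is finite then $\rho(b)>b$. The symmetric statements hold for
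negative $\tau$, with $\xi^-$ in place of $\xi^+$.
\end{lemma}

\begin{proof}
Let $v:=U^2(s)\rho'$. The geodesic equation for the coordinate $\rho$ is
\[
v'=\beta^2U^2(s)\,\rho\,|s'|^2\geq0.
\]
By \eqref{eq:unit} it gives $(\rho v)'=1$, and since $v(0)=0$ we obtain
\[
v=\tau/\rho.
\]
Thus $\rho'$ has the sign of $\tau$, while $|\rho'|\leq1$ by \eqref{eq:unit}.
This proves \eqref{eq:radial}. In particular the geodesic stays in a compact
subset of $\RR^d\setminus\{0\}$ while $\tau$ is bounded, so it extends to $\RR$.

Now suppose that $s(\tau)\to\xi^+$ as $\tau\to b$. By \eqref{eq:unit} we have
$v\leq U(s)$, and $U(s(\tau))\to1$ as $\tau\to b$. Since $v$ is nondecreasing,
it follows that $v\leq1$ on $(0,b)$, that is, $\rho(\tau)\geq\tau$. Next,
\eqref{eq:unit} and $U\geq1$ yield
\[
\beta^2\rho^2|s'|^2\leq1-\rho'^2\leq2(1-\rho').
\]
Therefore, for every $\tau\in(0,b)$,
\[
\beta^2\int_0^\tau\rho^2|s'|^2\leq2\big(\tau-\rho(\tau)+1\big)\leq2.
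\]
The proof of \eqref{eq:key} is completed by the Cauchy--Schwarz inequality:
\[
\vt^2(\tau)\leq\Big(\int_\tau^b|s'|\Big)^2
\leq\int_\tau^b\frac{1}{\rho^2}\cdot\int_\tau^b\rho^2|s'|^2
\leq\frac1\tau\int_\tau^b\rho^2|s'|^2.
\]

Finally, let $b$ be finite, so that $\rho(b)\geq b$. If equality held, we would
have $\rho'(b)=v(b)=1$, and then $s'(b)=0$ by \eqref{eq:unit}. Our geodesic
would have the same position and velocity at $\tau=b$ as the geodesic
$\tau\mapsto\tau\xi^+$. The two would then agree for all $\tau>0$, which is
impossible because $\rho\geq1$.
\end{proof}

%======================================
\section{Parabolic Minimizers}\label{sec:parabolic}
%======================================

Theorem~\ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:equiv}
For $(V,\alpha)\in\Poh$, these three conditions are equivalent:
\begin{enumerate}
\item $(V,\alpha)$ has a parabolic Morse minimizer, that is, $g$ has a line;
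\item $(V,\alpha)\in\setin$, and $(V,\tilde\alpha)\in\setout$ for every
$\tilde\alpha\in(\alpha,2)$;
\item $(V,\alpha)\in\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
$[1\Rightarrow2]$. Let $y$ be a line. As $\rho$ attains its minimum, we may take
$y$ normalized. Lemma~\ref{lem:key} applies on both half-lines. Since the tails
of a convergent integral tend to zero, it gives
\begin{equation}\label{eq:tails}
|\tau|\leq\rho(\tau)\leq|\tau|+1,\qquad
\lim_{\tau\to\pm\infty}|\tau|\,\vt^2(\tau)=0.
\end{equation}
In particular $y(\pm T)/T\to\xi^\pm$ as $T\to+\infty$, and by (P1)
\[
D(\xi^-,\xi^+)=\lim_{T\to+\infty}\frac{D(y(-T),y(T))}{T}=2.
\]
So $(V,\alpha)\in\setin$.

Now fix $\tilde\alpha\in(\alpha,2)$, and let $\tilde L$ and $\tilde D$ be the
length and distance associated with $(V,\tilde\alpha)$. The vector $y'(0)$ is
not radial, so (P5) shows that $\eta:=2-\tilde L(y|_{[-1,1]})$ is positive and
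that
\begin{equation}\label{eq:gain}
\tilde D(y(-T),y(T))\leq2T-\eta\qquad\text{for every }T\geq1.
\end{equation}
We join $y(T)$ to $2T\xi^+$ by a path defined on an interval of length $T$, whose
radius is an affine function and whose direction runs at constant speed along a
shortest arc from $s(T)$ to $\xi^+$. Since $T\leq\rho(T)\leq2T$, this path has
radial speed at most $1$ and radius at most $2T$. Its angular speed is
$\vt(T)/T$. Hence, by \eqref{eq:taylor} and \eqref{eq:tails},
\[
\tilde D(y(T),2T\xi^+)\leq T\big(1+C\vt^2(T)\big)\sqrt{1+4\vt^2(T)}=T+o(1)
\qquad\text{as }T\to+\infty.
\]
In the same way $\tilde D(2T\xi^-,y(-T))\leq T+o(1)$. Adding these two bounds to
\eqref{eq:gain}, we get
\[
2T\,\tilde D(\xi^-,\xi^+)=\tilde D(2T\xi^-,2T\xi^+)\leq4T-\eta+o(1).
\]
For large $T$ the right hand side is smaller than $4T$. Thus
$\tilde D(\xi^-,\xi^+)<2$, that is, $(V,\tilde\alpha)\in\setout$.

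\smallskip\noindent
$[2\Rightarrow3]$. Let $\tilde\alpha\downarrow\alpha$ and recall that
$\Pi=\setin\cap\overline{\setout}$.

\smallskip\noindent
$[3\Rightarrow1]$. By assumption $(V,\alpha)$ belongs to $\setin$ and is the
limit of a sequence $(V_n,\alpha_n)\in\setout$. Lemma~\ref{lem:bolza} provides a
minimizing $g_n$-geodesic from $\xi^-$ to $\xi^+$. Its radius equals $1$ at both
ends, so it has an interior critical point. Normalizing there, we obtain a
normalized $g_n$-geodesic $y_n$, which we extend to $\RR$, and numbers
$a_n<0<b_n$ and $R_n\geq1$ such that
\[
y_n\text{ is minimizing on }[a_n,b_n],\qquad
y_n(a_n)=R_n\xi^-,\qquad y_n(b_n)=R_n\xi^+.
\]
By Lemma~\ref{lem:key}, both $|a_n|$ and $b_n$ lie in $[R_n-1,R_n]$.

The initial data satisfy $|y_n(0)|=1$ and $|y_n'(0)|\leq1/\beta_n$, so we may
assume that they converge. Moreover $g_n\to g$ in $\cont^2_{\mathrm{loc}}$. By
continuous dependence for the geodesic equation, $y_n$ converges locally
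uniformly on $\RR$ to a normalized $g$-geodesic $y=\rho s$.

We claim that $R_n\to+\infty$. Otherwise $(a_n,b_n,R_n)$ has a finite limit
$(a,b,R)$ along a subsequence, with $y(a)=R\xi^-$ and $y(b)=R\xi^+$. The strict
inequality in Lemma~\ref{lem:key} gives $b<R$ (this is obvious if $b=0$), and
likewise $|a|<R$. Hence
\[
R\,D(\xi^-,\xi^+)=D(y(a),y(b))\leq b-a<2R,
\]
which contradicts $(V,\alpha)\in\setin$.

Consequently $a_n\to-\infty$ and $b_n\to+\infty$. By (P4), $y$ is minimizing on
every compact interval. Writing \eqref{eq:key} for $y_n$ at a fixed $\tau\neq0$
and letting $n\to\infty$, we find
\[
\rho(\tau)\geq|\tau|,\qquad\vt^2(\tau)\leq\frac{2}{\beta^2|\tau|}.
\]
Therefore $y$ is a line.
\end{proof}

The shape of the interface is a consequence of the equivalence of conditions 2
and 3.

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Fix $V\in\Seh$. The set of exponents $\alpha$ for which $(V,\alpha)\in\setout$
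is open. By (P5) it is stable under increasing $\alpha$, and by (P3) it contains
every $\alpha$ such that $\pi\beta\max U<2$. It is therefore an interval
$(\bar\alpha(V),2)$, with $0\leq\bar\alpha(V)<2$. Condition 2 of
Theorem~\ref{thm:equiv} says precisely that $\alpha=\bar\alpha(V)$, so $\Pi$ is
the graph of $\bar\alpha$ over $\Sigma:=\{\bar\alpha>0\}$. The two sets
\[
\{\alpha>\bar\alpha(V)\}=\setout,\qquad
\{\alpha<\bar\alpha(V)\}=\setin\setminus\Pi=\Poh\setminus\overline{\setout}
\]
are open in $\Poh$. Hence $\bar\alpha$ is continuous on $\Seh$, and $\Sigma$ is
open.

To see that $\Sigma\neq\emptyset$ it suffices to find an element of $\setin$. As
in \cite[Lemma~6.11]{BTV} and \cite{Mont}, we raise a barrier between $\xi^-$
and $\xi^+$. Let
\[
h(s):=|s-\xi^-|\,|s-\xi^+|,\qquad V:=V_{\min}(1+\lambda^2h^2)\in\Seh,
\qquad\lambda>0.
\]
Since $h$ is continuous and vanishes only at $\xi^\pm$, there is $\sigma>0$ such
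that $\int h(s)|s'|\geq\sigma$ along every path on $\sphere$ from $\xi^-$ to
$\xi^+$. Let $y=\rho s$ be any path from $\xi^-$ to $\xi^+$ in
$\RR^d\setminus\{0\}$, and let $m:=\min\rho$. As $U^2=1+\lambda^2h^2$, the
Cauchy--Schwarz inequality in $\RR^2$ gives
\[
L(y)\geq\int\big(|\rho'|+\lambda\beta\rho\,h(s)|s'|\big)
\geq2(1-m)+\lambda\beta\sigma m.
\]
So $(V,\alpha)\in\setin$ as soon as $\lambda\beta\sigma\geq2$.
\end{proof}

\begin{remark}
The argument which starts from \eqref{eq:gain} does not use the minimality of
$y$. Hence, if $(V,\alpha)$ has any parabolic solution with asymptotic
directions $\xi^\pm$, then $\alpha\geq\bar\alpha(V)$. If this solution is not a
Morse minimizer, a shortcut gives \eqref{eq:gain} with $\tilde\alpha=\alpha$,
for some $\eta>0$ and all large $T$, and therefore $\alpha>\bar\alpha(V)$. So,
in every dimension, there is no such solution below the critical exponent, and
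at the critical exponent all of them are minimizers. For the planar case,
compare \cite[Theorem~1.2]{BTVplanar}.
\end{remark}

\appendix
%======================================
\section{Action and Length}\label{app:maup}
%======================================

The next lemma is classical (see for instance \cite{Mont}). We include its proof
because competitors for the action may collide, whereas $D$ is defined through
paths in $\RR^d\setminus\{0\}$.

\begin{lemma}\label{lem:maup}
Let $x_1,x_2\neq0$, and let $y_1,y_2$ be the corresponding points in the
variable $y$. The infimum of $\action$ over all $H^1$ paths from $x_1$ to $x_2$,
of any duration, is $\kappa D(y_1,y_2)$. Moreover, up to parameterization,
parabolic Morse minimizers correspond to lines.
\end{lemma}

\begin{proof}
By \eqref{eq:amgm}, $\action\geq\kappa L\geq\kappa D(y_1,y_2)$ on collisionless
paths. A regular $\cont^1$ path in $\RR^d\setminus\{0\}$ can be parameterized so
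that \eqref{eq:energy} holds, and then $\action=\kappa L$. So the infimum over
collisionless paths is $\kappa D(y_1,y_2)$. If a path meets the origin, we take
$\ve$ small and replace the part between its first and last visits to
$\{\rho=\ve\}$ with the arc given by (P3). Applying \eqref{eq:amgm} to the two
remaining parts, we see that the action of the original path is at least
$\kappa\big(D(y_1,y_2)-\pi\beta\ve\max U\big)$. Letting $\ve\to0$ proves the
first assertion.

On every compact interval, a parabolic Morse minimizer thus satisfies
$\kappa D\leq\kappa L\leq\action=\kappa D$. So it has zero energy and minimizes
length. Its arclength parameterization is a geodesic, which by (P2) is defined
on all of $\RR$; this is a line. Conversely, take a line and parameterize the
corresponding path $x$ so that \eqref{eq:energy} holds. Then
$\action=\kappa L=\kappa D$ on every compact interval. Since $|x|\to+\infty$ at
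both ends, we have $\min|x|>0$, and so the speed $|\dot x|=\sqrt{2V(x)}$ is
bounded. Escaping to infinity then takes infinite time, so $x$ is defined on all
of $\RR$ and satisfies Definition~\ref{def:morse}.
\end{proof}

\end{document}
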